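\documentclass[11pt,letterpaper,reqno]{amsart}

\usepackage[margin=1.02in]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amssymb,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\lp}{\langle}
\newcommand{\rp}{\rangle}
\newcommand{\dd}{\mathop{}\!\mathrm{d}}
\DeclareMathOperator{\vol}{vol}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Green currents of correspondences as averages of discs]{Green currents of holomorphic correspondences as averages of discs}
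\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{37F80, 32U40, 32H50}
\keywords{Holomorphic correspondences, Green currents, woven currents, Poincar\'e metric}

\begin{document}

\begin{abstract}
Let $f$ be a holomorphic correspondence on a projective surface, with holomorphic adjoint, simple action on cohomology, and $d_1>\max\{d_0,d_2\}$. Luo and Vergamini proved that its Green currents $T^\pm$ are woven. We give a short proof, which writes $T^\pm$ directly as averages over a compact family of holomorphic discs. It rests on Schottky's theorem and the Gauss--Bonnet formula. It needs no resolution of the iterated graphs, no equidistribution theorem for curves, and none of the known criteria for laminar or woven currents.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main result}

Many invariant currents in holomorphic dynamics are made of pieces of complex curves. This was discovered for polynomial automorphisms of $\C^2$ by Bedford, Lyubich, and Smillie \cite{BLS93}. In their case the pieces do not cross, and the current is called \textit{laminar}. When crossings are allowed, one obtains the \textit{woven} currents of Dinh \cite{Din05}; see Definition~\ref{def:woven}.

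On projective surfaces, such structures are known for the Green currents of automorphisms and of meromorphic maps of small topological degree \cite{Can01,Duj03,DDG10}; see \cite[Section~1]{Duj22} for a survey. Luo and Vergamini \cite{LV26b} recently treated multivalued maps. The purpose of this paper is to give a simpler proof of their theorem.

\medskip

Let $X$ be a smooth complex projective surface. We consider a holomorphic correspondence $f$ on $X$ whose adjoint $f^{-1}$ is holomorphic too. Write $d_q$ for the spectral radius of $f^*$ on $H^{q,q}(X,\R)$, so that a generic point has $d_0$ images and $d_2$ preimages, with multiplicity. The action of $f^*$ on $H^{1,1}(X,\R)$ is called \textit{simple} if $d_1$ is a simple eigenvalue and all other eigenvalues have smaller modulus. The Green currents $T^\pm$ are recalled in Section~\ref{subsec:green}.

\begin{theorem}[{\cite[Theorem~1.1]{LV26b}}]\label{thm:main}
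Let $f$ be a correspondence on a smooth complex projective surface $X$ such that both $f$ and $f^{-1}$ are holomorphic. If $f^*$ has simple action on $H^{1,1}(X,\R)$ and $d_1>\max\{d_0,d_2\}$, then the Green currents $T^+$ and $T^-$ of $f$ are woven.
\end{theorem}

Replacing $f$ by $f^{-1}$ exchanges $T^+$ with $T^-$ and $d_0$ with $d_2$, and replaces the action on $H^{1,1}(X,\R)$ by its adjoint. The hypotheses are therefore symmetric, and we only treat $T^+$.

The proof in \cite{LV26b}, the only earlier one that we know of, has four parts. The pullbacks of almost every hyperplane section are shown to equidistribute towards $T^+$. Compatible smooth models of the graphs of all iterates are built, using intersection theory of cycles and resolution of singularities. The genus of the pullbacks is bounded by two applications of the Riemann--Hurwitz formula. Finally, one invokes Dujardin's theorem that limits of curves whose genus is at most linear in the degree are woven \cite{Duj03}, \cite[Proposition~5.8]{Duj09}. That theorem, like the related ones in \cite{dT04,Din05}, is proved by projecting the curves and selecting graphs of controlled size over finer and finer subdivisions.

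Our strategy is to delete one fixed curve $B\subset X$ and work in its complement $U$. We take $B$ so large that $f^{-1}$ is unbranched over $U$ and the holomorphic discs in $U$ form a normal family in $X$. By the first property, pulling back a curve inside $U$ amounts to taking an unramified covering of degree $d_2$ and puncturing it. After $n$ steps we get a smooth curve $S_n$, mapped to $U$, whose Euler characteristic is $O(d_1^n)$ on average. By the Gauss--Bonnet formula, its current of integration is an integral of uniformizing discs against a measure of mass $|\chi(S_n)|$. By the second property, all these discs lie in one compact family $\cK$. The representation therefore survives division by $d_1^n$ and passage to the limit, and gives
\begin{equation}\label{eq:representation}
    T^+=\int_{\cK}u_*[\Delta]\dd\mu(u)
\end{equation}
for a fixed disc $\Delta$ and a finite positive measure $\mu$.

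The recursion for $\chi(S_n)$ is the unramified counterpart of the genus recursion of \cite{Duj03,DDG10,LV26b}. The normality of discs omitting enough hyperplanes is classical \cite{Duf44}. Combining hyperbolicity with the Gauss--Bonnet formula goes back at least to Demailly \cite[Theorem~2.1]{Dem97}. Averages of uniformizing discs appear in the ergodic theory of laminations \cite{DNS12} and, closest to our use, in Cattalani's construction of Ahlfors currents from closed curves whose genus is negligible compared with their area \cite[Theorem~1.9]{Cat25}. What we add is that puncturing along a single curve removes the ramification and provides the compactness at the same time.

\begin{remark}
The argument applies without change to currents of bidimension $(1,1)$ on a projective manifold of dimension $k$, with linear subspaces of codimension $k-1$ in place of hyperplanes. If $f$ and $f^{-1}$ are holomorphic, $\lambda>d_k$, and the currents $\lambda^{-n}(f^n)^*(\omega^{k-1})$ have bounded mass, where $\omega$ is the Fubini--Study form, then their cluster values are woven.
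\end{remark}

\noindent\textbf{Outline of the paper.} Section~\ref{sec:prel} introduces $B$ and $\cK$, and reduces the theorem to an inequality. Section~\ref{sec:orbits} constructs the curves $S_n$. Section~\ref{sec:proof} proves the inequality.

\section{Preliminaries}\label{sec:prel}

Embed $X$ in $\Pb^N$ so that it lies in no hyperplane. Let $\omega$ be the restriction to $X$ of the Fubini--Study form, normalized so that lines have area one. By a \textit{test form} we mean a smooth real $(1,1)$-form on $X$.

\subsection{Holomorphic correspondences and Green currents}\label{subsec:green}

We refer to \cite[Section~3]{DS06} for the basic definitions. The graph of $f$ is a finite sum $\Gamma=\sum_{j\in J}\gamma_j$ of irreducible surfaces in $X\times X$, repeated according to their multiplicities. They are algebraic by Chow's theorem, and both projections $\pi_1,\pi_2:\gamma_j\to X$ are finite and surjective. In particular, the image $f(V):=\pi_2(\pi_1^{-1}(V)\cap\Gamma)$ of an algebraic curve $V$ is an algebraic curve.

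A \textit{backward orbit} of length $n$ is a sequence
\begin{equation}\label{eq:orbit}
    (x_0,j_1,x_1,\ldots,j_n,x_n)\qquad\text{with }(x_k,x_{k-1})\in\gamma_{j_k}\text{ for }1\le k\le n.
\end{equation}
Correspondences are composed with multiplicities. This means that the graph $\Gamma_n$ of $f^n$ is the $2$-cycle, finite over both factors, whose fibre under $\pi_2$ over a generic point $x_0$ contains one copy of $(x_n,x_0)$ for each orbit \eqref{eq:orbit}. The current $(f^n)^*\omega$ acts on a test form $\theta$ by
\[
    \lp(f^n)^*\omega,\theta\rp=\int_{\Gamma_n}\pi_2^*\omega\wedge\pi_1^*\theta .
\]
Under the hypotheses of Theorem~\ref{thm:main}, the \textit{Green current} $T^+$ is the positive closed current of mass one given by
\begin{equation}\label{eq:green}
    d_1^{-n}(f^n)^*\omega\longrightarrow cT^+,\qquad c>0;
\end{equation}
see \cite[Proposition~5.9]{DNV18}, and also \cite{LV26a}. The current $T^-$ is the Green current of $f^{-1}$. We use nothing about $T^+$ beyond its construction \eqref{eq:green}.

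\subsection{A compact family of discs}

Outside a proper algebraic subset of $X$, every $\pi_2:\gamma_j\to X$ is an unramified covering by a smooth surface. Let $P_0$ be a homogeneous polynomial that vanishes on this subset but not identically on $X$. In homogeneous coordinates $z_0,\ldots,z_N$, set
\[
    P:=P_0\prod_i z_i\prod_{i<l}(z_i-z_l),\qquad b:=\deg P,\qquad B:=X\cap\{P=0\},\qquad U:=X\setminus B.
\]
Let $\D$ be the unit disc. In the space of holomorphic maps $\D\to X$, with the metrizable topology of locally uniform convergence, let $\cK$ be the closure of the set of maps with values in $U$.

\begin{lemma}\label{lem:compact}
The space $\cK$ is compact.
\end{lemma}

\begin{proof}
Let $u_k:\D\to U$ be a sequence of holomorphic maps. After extracting a subsequence and permuting the coordinates, we may assume that $z_0$ is a coordinate of largest modulus at every point $u_k(0)$. The holomorphic functions $(z_i/z_0)\circ u_k$, for $i\geq1$, omit $0$ and $1$ and have modulus at most $1$ at the origin. By Schottky's theorem, such functions are uniformly bounded on each compact subset of $\D$. Hence a subsequence of $(u_k)$ converges locally uniformly in the chart $\{z_0\ne0\}$, and the limit takes values in $X$.
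\end{proof}

Let $A$ be the area measure of the Poincar\'e metric of curvature $-1$ on $\D$. Let $\Delta\Subset\D$ be the disc centred at $0$ with $A(\Delta)=2\pi$. For a test form $\theta$, the function $u\mapsto\lp u_*[\Delta],\theta\rp=\int_\Delta u^*\theta$ is continuous on $\cK$, by Cauchy's estimates. We put
\[
    M(\theta):=\max_{u\in\cK}\int_\Delta u^*\theta .
\]
Since $\cK$ contains constant maps, $M(\theta)\ge0$.

\subsection{Woven currents}

We use the same definition as \cite[Definition~2.5]{LV26b}. Let $\cC(X)$ be the space of irreducible, possibly non-closed, complex curves of finite area in $X$. It carries the measurable structure induced by the map $V\mapsto[V]$.

\begin{definition}\label{def:woven}
A positive $(1,1)$-current $T$ is \textit{woven} if $T=\int[V]\dd\sigma(V)$ for a positive measure $\sigma$ on $\cC(X)$ with $\int\vol(V)\dd\sigma(V)<\infty$.
\end{definition}

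\begin{lemma}\label{lem:woven}
Let $T$ be a positive $(1,1)$-current. Suppose that there is $C>0$ such that $\lp T,\theta\rp\le CM(\theta)$ for all test forms $\theta$. Then $T=\int_\cK u_*[\Delta]\dd\mu(u)$ for a positive measure $\mu$ of mass $C$, and $T$ is woven.
\end{lemma}

\begin{proof}
As $\mu$ ranges over the positive measures of mass $C$ on the compact space $\cK$, the currents $\int u_*[\Delta]\dd\mu(u)$ form a weakly compact convex set. If $T$ were outside this set, the Hahn--Banach theorem would give a test form with $\lp T,\theta\rp>CM(\theta)$. This proves the first assertion.

It remains to cut the discs into embedded pieces. Call an open dyadic square $Q\subset\Delta$ \textit{good} for $u$ if $u$ is an injective immersion on $\overline Q$. This is an open condition on $u$, so the set $E_Q$ of $u\in\cK$ for which $Q$ is a maximal good square is Borel. The maximal good squares of $u$ are disjoint, and they cover all points of $\Delta$ that lie off the dyadic grid lines and satisfy $u'\ne0$. Thus $u_*[\Delta]=\sum_{Q:\,u\in E_Q}[u(Q)]$, both sides being zero if $u$ is constant. Integrating this sum of positive currents, we get
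\[
    T=\sum_Q\int_{E_Q}[u(Q)]\dd\mu(u).
\]
Each $u(Q)$ here is an embedded disc. Let $\sigma$ be the sum over $Q$ of the images of $\mu|_{E_Q}$ under $u\mapsto u(Q)$. Then $T=\int[V]\dd\sigma(V)$ and $\int\vol(V)\dd\sigma(V)=\lp T,\omega\rp<\infty$.
\end{proof}

\section{Curves of backward orbits}\label{sec:orbits}

\subsection{Construction of the curves}

Let $Y_n'$ be the set of backward orbits \eqref{eq:orbit} with $x_0,\ldots,x_{n-1}\in U$, and let $Y_n\subset Y_n'$ be the subset where also $x_n\in U$. In particular, $Y_0'=X$ and $Y_0=U$. These are locally closed algebraic subsets of $X^{n+1}\times J^n$. Let $p_n,q_n:Y_n'\to X$ send an orbit to $x_0$ and to $x_n$, respectively.

For $x\in U$ there are exactly $d_2$ pairs $(j,x')$ with $(x',x)\in\gamma_j$, and locally they depend holomorphically on $x$. Forgetting the last step of an orbit is therefore an unramified covering $Y_n'\to Y_{n-1}$ of degree $d_2$. By induction, $Y_n'$ is a smooth, possibly disconnected, surface, and $p_n$ is a local biholomorphism with finite fibres.

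If $x_0$ is outside the curve $B\cup f(B)\cup\cdots\cup f^n(B)$, all its backward orbits of length $n$ belong to $Y_n$. So $(q_n,p_n):Y_n\to X\times X$ parametrizes $\Gamma_n$ with its multiplicities, up to sets of measure zero, and
\begin{equation}\label{eq:Yn}
    \lp(f^n)^*\omega,\theta\rp=\int_{Y_n}p_n^*\omega\wedge q_n^*\theta .
\end{equation}
For a hyperplane $H\subset\Pb^N$, define
\[
    S_n'=S_n'(H):=p_n^{-1}(H)\subset Y_n',\qquad S_n=S_n(H):=S_n'\cap Y_n .
\]

\subsection{Generic hyperplanes and Euler characteristics}

Let $\nu$ be the unitarily invariant probability measure on the space of hyperplanes. We call $H$ \textit{generic} if it is transverse to $X$ and meets each curve $f^n(B)$, $n\ge0$, in a finite set. By Bertini's theorem, this excludes only countably many proper algebraic sets of hyperplanes, so $\nu$-almost every $H$ is generic. For such $H$, both $S_n'$ and $S_n$ are smooth quasi-projective curves. By the adjunction formula, the number $e:=|\chi(H\cap X)|$ does not depend on the generic hyperplane $H$. Here $\chi$ is the topological Euler characteristic.

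\begin{proposition}\label{prop:curves}
The following hold for every $n\geq0$.
\begin{enumerate}
    \item For every test form $\theta$,
    \[
        \lp(f^n)^*\omega,\theta\rp=\int\Big(\int_{S_n(H)}q_n^*\theta\Big)\dd\nu(H).
    \]
    \item For generic $H$, every component of $S_n$ is hyperbolic, and
    \[
        |\chi(S_n)|\le e\,d_2^n+b\sum_{k=0}^nd_2^{n-k}\int_{S_k}q_k^*\omega .
    \]
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Crofton's formula states that $\omega=\int[H\cap X]\dd\nu(H)$; see \cite[Chapter~III, Section~7]{Dem12}. Since $p_n$ is a local biholomorphism, we get $p_n^*\omega=\int[S_n(H)]\dd\nu(H)$ on $Y_n$. If $\theta$ is positive, monotone convergence allows us to pair this identity with $q_n^*\theta$, and \eqref{eq:Yn} gives the assertion. Every test form is a difference of two positive ones.

(2) On each component of $S_n$, the map $p_n$ is non-constant and takes values in $U$. Hence some $(z_i/z_0)\circ p_n$ is a non-constant holomorphic function omitting $0$ and $1$. By Picard's theorem the component is hyperbolic. Being of finite type, it has negative Euler characteristic.

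The set $S_n'\setminus S_n$ is the zero set of $P\circ q_n$ on $S_n'$. It is finite, because it lies in $p_n^{-1}(H\cap f^n(B))$. The algebraic map $q_n$ extends to the smooth compactification of $S_n'$, where $P\circ q_n$ is a section of the line bundle $q_n^*\mathcal O(b)$. Its number of zeros is at most the degree of this bundle, so
\[
    \#(S_n'\setminus S_n)\le b\int_{S_n}q_n^*\omega .
\]
For $n\geq1$, the curve $S_n'$ is an unramified covering of $S_{n-1}$ of degree $d_2$. Each puncture lowers the Euler characteristic by one. Therefore
\[
    |\chi(S_n)|\le d_2|\chi(S_{n-1})|+b\int_{S_n}q_n^*\omega .
\]
Since $S_0'=H\cap X$, we also have $|\chi(S_0)|\le e+b\int_{S_0}q_0^*\omega$. The estimate follows by induction.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

The next lemma turns a bound on the Euler characteristic into the inequality required by Lemma~\ref{lem:woven}.

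\begin{lemma}\label{lem:average}
Let $S$ be a smooth quasi-projective curve whose components are hyperbolic, and let $q:S\to U$ be holomorphic. Then for every test form $\theta$,
\[
    \int_Sq^*\theta\le|\chi(S)|\,M(\theta).
\]
\end{lemma}

\begin{proof}
Both sides are additive over components, so we may assume that $S=\D/G$ for a Fuchsian group $G$ acting freely. Let $F$ be a Borel fundamental domain. The Gauss--Bonnet formula for hyperbolic surfaces of finite type gives $A(F)=2\pi|\chi(S)|$. Let $u:\D\to U$ be the lift of $q$, and write $u^*\theta=h\dd A$. The function $h$ is $G$-invariant.

For $\zeta\in\D$, choose an automorphism $\tau$ of $\D$ with $\tau(0)=\zeta$. Then $\Delta_\zeta:=\tau(\Delta)$ is the hyperbolic disc of centre $\zeta$ and area $2\pi$. Since $u\circ\tau\in\cK$, we have
\begin{equation}\label{eq:one-disc}
    \int_{\Delta_\zeta}h\dd A=\int_\Delta(u\circ\tau)^*\theta\le M(\theta).
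\end{equation}
Moreover, $h(\zeta)$ is the density of $(u\circ\tau)^*\theta$ at the origin, so $h$ is bounded by Lemma~\ref{lem:compact}.

We integrate \eqref{eq:one-disc} over $\zeta\in F$. Each point of $\D$ is uniquely of the form $g\xi$ with $g\in G$ and $\xi\in F$, and $g\xi\in\Delta_\zeta$ if and only if $g^{-1}\zeta\in\Delta_\xi$. By Fubini's theorem,
\[
    \int_F\Big(\int_{\Delta_\zeta}h\dd A\Big)\dd A(\zeta)
    =\int_Fh(\xi)\sum_{g\in G}A\big(g^{-1}F\cap\Delta_\xi\big)\dd A(\xi)
    =2\pi\int_Fh\dd A=2\pi\int_Sq^*\theta .
\]
By \eqref{eq:one-disc}, the left-hand side is at most $A(F)M(\theta)=2\pi|\chi(S)|M(\theta)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\theta$ be a test form. For generic $H$, Lemma~\ref{lem:average} and Proposition~\ref{prop:curves}(2) give
\[
    \int_{S_n(H)}q_n^*\theta\le\Big(e\,d_2^n+b\sum_{k=0}^nd_2^{n-k}\int_{S_k(H)}q_k^*\omega\Big)M(\theta).
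\]
We integrate over $H$ and apply Proposition~\ref{prop:curves}(1) to both sides:
\[
    \lp(f^n)^*\omega,\theta\rp\le\Big(e\,d_2^n+b\sum_{k=0}^nd_2^{n-k}\lp(f^k)^*\omega,\omega\rp\Big)M(\theta).
\]
By \eqref{eq:green}, we have $\lp(f^k)^*\omega,\omega\rp=O(d_1^k)$. Since $d_2<d_1$, the factor in parentheses is at most $Cd_1^n$, with $C$ independent of $n$ and $\theta$. Dividing by $d_1^n$ and letting $n\to\infty$, we obtain
\[
    \lp T^+,\theta\rp\le c^{-1}C\,M(\theta).
\]
By Lemma~\ref{lem:woven}, the current $T^+$ has the form \eqref{eq:representation} and is woven. The same argument for $f^{-1}$, which uses $d_0<d_1$, shows that $T^-$ is woven.
\end{proof}

\end{document}
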